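\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Global existence for a boundary control scheme]{A short proof of global existence for the Bal--Courdurier boundary control scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bal and Courdurier introduced an ordinary differential equation (ODE) for the Dirichlet data of the conductivity equation. It keeps the gradient of the solution away from zero at a prescribed point while the coefficient is deformed. They proved that this ODE has a unique solution for the whole deformation.

We give a short proof of their theorem, under weaker smoothness assumptions on the coefficient. The only elliptic results quoted are the classical Schauder and $L^p$ estimates. A duality estimate replaces the parametrix of the original proof, and an integration by parts in a half-space replaces the unique continuation theorem. The extensions to several points and to determinants follow from one further statement.
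\end{abstract}

\maketitle

\section{Introduction}

Reconstruction methods in hybrid imaging often require solutions of an elliptic equation whose gradients do not vanish, or are linearly independent, in a region of interest; see \cite{AC-book}. In dimension three, no boundary condition excludes critical points for all coefficients at once \cite{ABD}. For a given coefficient, suitable boundary conditions are provided by complex geometric optics solutions \cite{BU10} or by Runge approximation \cite{BU13,AC-Whitney}, and they may also be drawn at random \cite{Alberti}.

Bal and Courdurier \cite{BC} obtain them by a homotopy. They deform a simple coefficient into the given one, and let the boundary condition follow an ODE that preserves the constraint. Their main theorem states that this ODE is uniquely solvable up to the end of the deformation. The other works above do not address this ODE, and we know of no other proof of the theorem. The proof in \cite{BC} rests on an adjoint problem with a dipole source. Most of the work goes into showing that the adjoint solution exists, is regular away from the pole, and depends continuously on the coefficient. This is done by expanding the singularity to high order, with several inductions in Sobolev spaces. The unique continuation theorem then shows that the boundary flux of the adjoint solution is not zero.

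This paper gives a simpler proof. We mollify the dipole and show, by one duality estimate, that the resulting smooth solutions converge \emph{uniformly in the homotopy parameter}. Existence, regularity, continuity in the parameter and Green's formula all follow from this convergence, and the form of the singularity never enters. Next, the Cauchy data to be continued vanish on the \emph{whole} boundary, so uniqueness in half-spaces is enough, and this takes one integration by parts. Finally, we write the ODE in terms of three linear maps of finite rank, which makes its Lipschitz and growth bounds immediate.

The scheme, the adjoint problem, and the idea of deriving linear growth from injectivity and compactness are due to \cite{BC}. The duality method for singular sources goes back to Stampacchia \cite{Stampacchia}, and Valli \cite{Valli} used it to prove existence and uniqueness for dipoles. The half-space argument is Carleman's method with a linear weight; see, e.g., \cite{BukU} and \cite[Sec.~3.1]{Salo}. The substitution $w=\sqrt\gamma\,u$ and the use of harmonic exponentials are standard in Calder\'on's problem \cite{SU}.

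Section \ref{sec:problem} recalls the scheme and Section \ref{sec:main} states the results. Section \ref{sec:F} rewrites the ODE and verifies its optimality property. The proofs are in Section \ref{sec:proofs}. Section \ref{sec:ext} treats several points and several equations.

\section{The Problem and the Evolution Scheme}\label{sec:problem}

Given a bounded domain $X\subset\R^n$, a point $\hat x\in X$ and a coefficient $\gamma$, one seeks Dirichlet data for which the solution of $\nabla\cdot(\gamma\nabla u)=0$ satisfies $|\nabla u(\hat x)|\ge1$. Join a reference coefficient $\gamma_0$ to $\gamma$ by $\gamma_s=(1-s)\gamma_0+s\gamma$, $s\in[0,1]$, and write
\[
L_s=\nabla\cdot(\gamma_s\nabla\,\cdot\,),\qquad L'=\nabla\cdot((\gamma-\gamma_0)\nabla\,\cdot\,).
\]
For a boundary condition $f$, consider
\[
(P_s)\qquad L_su=0\ \text{ in }X,\qquad u=f\ \text{ on }\partial X.
\]
When $f$ moves with velocity $g$, the velocity $v$ of $u$ solves
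\[
(P_s')\qquad L_sv=-L'u\ \text{ in }X,\qquad v=g\ \text{ on }\partial X.
\]
The scheme of \cite{BC} starts from an $f_0$ that meets the constraint at $s=0$, and solves
\begin{equation}\label{ode}
f_s'=F(f_s,s),\qquad f_s|_{s=0}=f_0,
\end{equation}
where $g=F(f,s)$ is chosen so that $\nabla u(\hat x)\cdot\nabla v(\hat x)\ge0$. If the solution reaches $s=1$, then $f_1$ meets the constraint for $\gamma$.

\section{Notation, Hypotheses and Main Results}\label{sec:main}

\subsection{Notation}
We write $|\cdot|_{j,\alpha,U}$ for the norm of $C^{j,\alpha}(U)$ and $\nu$ for the outer unit normal to $X$. The inner product and norm of $L^2(\partial X)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For $t\in\R$, set $t^\pm=\max(\pm t,0)$. The constants $c,C,\kappa$ are positive and independent of $s$.

\subsection{Hypotheses}
Fix integers $n\ge1$ and $k\ge0$, and exponents $\alpha\in(0,1)$ and $p\in(1,\frac n{n-1})$. Then $q=\frac p{p-1}>n$. The domain $X$ is bounded and of class $C^{k+3,\alpha}$. The coefficients $\gamma_0,\gamma\in C^{k+2,\alpha}(\overline X)$ are positive on $\overline X$. Boundary conditions belong to
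\[
E=C^{k+2,\alpha}(\partial X).
\]
The initial condition $f_0\in E$ is such that the solution of $(P_0)$ satisfies $|\nabla u(\hat x)|\ge1$.

This includes the setting of \cite[Sec.~3]{BC}, where $\gamma\in C^{k+n+3}(\overline X)$, $\alpha=n/q$, $\gamma_0\equiv1$ and $f_0=x_1$.

\subsection{Main Results}
The statements are ordered as in \cite{BC}. The first one is classical.

\begin{theorem}\label{frame}
For $f\in E$, problem $(P_s)$ has a unique solution $u\in C^{k+2,\alpha}(\overline X)$. The operator $G_s:E\to\R^n$ given by $G_sf=\nabla u(\hat x)$ is bounded, and is $C^1$ in $s$ in operator norm. For $g\in E$, the solution $v$ of $(P_s')$ satisfies
\begin{equation}\label{chain}
\nabla v(\hat x)=G_s'f+G_sg.
\end{equation}
\end{theorem}

For $y\in\R^n$, the adjoint problem is
\[
(A_s)\qquad L_s\lambda=y\cdot\nabla\delta_{\hat x}\ \text{ in }X,\qquad\lambda=0\ \text{ on }\partial X.
\]
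A solution is a function $\lambda\in L^p(X)$ that is $C^{k+3,\alpha}$ on compact subsets of $\overline X\setminus\{\hat x\}$, vanishes on $\partial X$, and satisfies $\int_X\lambda L_s\varphi=-y\cdot\nabla\varphi(\hat x)$ for all $\varphi\in C^2_c(X)$. We denote its inward flux by
\[
K_sy=-\gamma_s\partial_\nu\lambda\big|_{\partial X}\in E.
\]

\begin{theorem}\label{dipole}
Problem $(A_s)$ has a unique solution $\lambda$. It is linear in $y$, and it is continuous in $s$ with values in $L^p(X)$ and in $C^{k+3,\alpha}(U)$, for every compact $U\subset\overline X\setminus\{\hat x\}$. In particular, $K_s:\R^n\to E$ is linear and continuous in $s$. Moreover,
\begin{equation}\label{green}
y\cdot\nabla v(\hat x)=\langle K_sy,v\rangle-\int_X\lambda\,L_sv\qquad\text{for all }v\in C^2(\overline X).
\end{equation}
\end{theorem}

\begin{Def}[{\cite[Def.~3.3]{BC}}]\label{defF}
Given $(f,s)\in E\times[0,1]$, let $u$ solve $(P_s)$ and let $\lambda$ solve $(A_s)$ with $y=\nabla u(\hat x)$. Set $F(f,s)=0$ if $y=0$. Otherwise set
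\[
F(f,s)=\min(\mu,0)\,\gamma_s\partial_\nu\lambda,\qquad
\mu=\frac{\int_X\lambda\,L'u}{\|\gamma_s\partial_\nu\lambda\|^2}.
\]
\end{Def}

\begin{theorem}\label{monotone}
If $u$ solves $(P_s)$ and $v$ solves $(P_s')$ with $g=F(f,s)$, then $\nabla u(\hat x)\cdot\nabla v(\hat x)\ge0$.
\end{theorem}

The next theorem shows that the denominator of $\mu$ is not zero, and its corollary bounds the denominator from below.

\begin{theorem}\label{inject}
If $K_sy=0$, then $\lambda=0$ and $y=0$.
\end{theorem}

\begin{corollary}\label{bounds}
There are constants $c,C$ such that $\|K_sy\|\ge c|y|$ and $|K_sy|_E\le C|y|$ for all $y\in\R^n$ and $s\in[0,1]$.
\end{corollary}

The main theorem is the following; it contains \cite[Thm.~3.7]{BC}.

\begin{theorem}\label{main}
Problem \eqref{ode} has a unique solution $s\mapsto f_s$ in $C^1([0,1];E)$. If $u_s$ solves $(P_s)$ with data $f_s$, then $|\nabla u_s(\hat x)|$ is non-decreasing in $s$. In particular, $|\nabla u_1(\hat x)|\ge1$.
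\end{theorem}

\section{Some Remarks on the Structure of $F$}\label{sec:F}

Formula \eqref{green} allows us to eliminate $u$ and $\lambda$ from the definition of $F$. Apply it first to the solution of $(P_s)$ with data $g$. Then apply it to the solution of $(P_s')$ with zero boundary data, and use \eqref{chain}. This gives, for every $y\in\R^n$,
\begin{equation}\label{adjoint}
y\cdot G_sg=\langle K_sy,g\rangle,\qquad y\cdot G_s'f=\int_X\lambda\,L'u.
\end{equation}
Therefore
\begin{equation}\label{formula}
F(f,s)=\frac{(y\cdot G_s'f)^-}{\|K_sy\|^2}\,K_sy\qquad\text{when }y=G_sf\neq0.
\end{equation}
Moreover, with $y=G_sf$, the solution $v$ of $(P_s')$ satisfies
\begin{equation}\label{rate}
\nabla u(\hat x)\cdot\nabla v(\hat x)=y\cdot G_s'f+\langle K_sy,g\rangle.
\end{equation}
The admissible velocities $g$ thus form a half-space when $y\ne0$. This explains the optimality property in \cite[Thm.~4.1]{BC}.

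\begin{theorem}
Among the $g\in E$ for which \eqref{rate} is non-negative, $F(f,s)$ is the unique one of least $L^2(\partial X)$ norm.
\end{theorem}

\begin{proof}
If $y\cdot G_s'f\ge0$, then $F(f,s)=0$ and this velocity is admissible. Otherwise the constraint reads $\langle K_sy,g\rangle\ge(y\cdot G_s'f)^->0$. By the Cauchy--Schwarz inequality, the unique minimizer is the multiple of $K_sy$ that gives equality, namely \eqref{formula}.
\end{proof}

\section{Proofs and Auxiliary Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{frame}}
We use three classical facts.
\begin{enumerate}
\item[(a)] For $j\in\{k,k+1\}$, the map $v\mapsto(L_sv,v|_{\partial X})$ is an isomorphism from $C^{j+2,\alpha}(\overline X)$ onto $C^{j,\alpha}(\overline X)\times C^{j+2,\alpha}(\partial X)$ \cite[Thms.~6.14, 6.19, Lem.~6.38]{GT}.
\item[(b)] $L_s$ is an isomorphism from $W^{2,q}(X)\cap W_0^{1,q}(X)$ onto $L^q(X)$, and $W^{2,q}(X)$ embeds in $C^{1,\theta}(\overline X)$, where $\theta=1-n/q>0$ \cite[Thms.~9.15, 7.26]{GT}.
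\item[(c)] If $V\Subset W\subset X$ are open and $v\in C^{k+2,\alpha}(W)$ solves $L_sv=0$ in $W$, then $|v|_{k+2,\alpha,V}\le C|v|_{L^p(W)}$ \cite[Thm.~8.17, Cor.~6.3, Prob.~6.1]{GT}.
\end{enumerate}
The isomorphisms in (a) and (b) are affine in $s$. Since inversion is smooth, their inverses are $C^1$ in $s$ in operator norm, and hence uniformly bounded on $[0,1]$.

By (a), the solution $u$ of $(P_s)$ exists, and $G_s$ is $C^1$ in $s$. Differentiating $(P_s)$ with $f$ fixed shows that $\partial_su$ solves $(P_s')$ with zero boundary data. This is \eqref{chain} for $g=0$, and the general case follows by superposition.\qed

\subsection{Proof of Theorem \ref{dipole}}
Fix $y$. For small $\eps>0$, let $\rho_\eps\ge0$ be smooth, of integral one, and supported in the ball of radius $\eps$ about $\hat x$. By (a), the problem
\[
L_s\lambda_s^\eps=y\cdot\nabla\rho_\eps\ \text{ in }X,\qquad\lambda_s^\eps=0\ \text{ on }\partial X
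\]
has a solution in $C^{k+3,\alpha}(\overline X)$, which is linear in $y$ and continuous in $s$. Green's identity gives, for $v\in C^2(\overline X)$,
\begin{equation}\label{greeneps}
\int_X\rho_\eps\,y\cdot\nabla v=-\langle\gamma_s\partial_\nu\lambda_s^\eps,v\rangle-\int_X\lambda_s^\eps\,L_sv.
\end{equation}

We estimate $w=\lambda_s^\eps-\lambda_s^\eta$ for $0<\eta\le\eps$. Given $h\in C_c^\infty(X)$, let $v$ solve $L_sv=h$ with $v|_{\partial X}=0$. Since $\rho_\eps-\rho_\eta$ has integral zero, \eqref{greeneps} and (b) give
\[
\Big|\int_Xwh\Big|=\Big|\int_X(\rho_\eps-\rho_\eta)\,y\cdot\big(\nabla v-\nabla v(\hat x)\big)\Big|\le C\eps^\theta|h|_{L^q(X)}.
\]
Hence $|w|_{L^p(X)}\le C\eps^\theta$.

Now let $\chi\in C^\infty(\overline X)$ vanish near $\hat x$ and equal $1$ near $U\cup\partial X$. Choose open sets with $\operatorname{supp}\nabla\chi\subset V\Subset W\Subset X\setminus\{\hat x\}$. For small $\eps$ we have $L_sw=0$ on $W\cup\operatorname{supp}\chi$, so $L_s(\chi w)=2\gamma_s\nabla\chi\cdot\nabla w+wL_s\chi$. By (a) and (c),
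\[
|\chi w|_{k+3,\alpha,X}\le C|w|_{k+2,\alpha,V}\le C|w|_{L^p(X)}\le C\eps^\theta.
\]
Thus, as $\eps\to0$, $\lambda_s^\eps$ converges in $L^p(X)$ and in every $C^{k+3,\alpha}(U)$, \emph{uniformly in $s$}. The limit $\lambda$ is therefore continuous in $s$ in these spaces. It is linear in $y$ and vanishes on $\partial X$. Letting $\eps\to0$ in \eqref{greeneps} gives \eqref{green}, so $\lambda$ solves $(A_s)$.

For uniqueness, let $\lambda$ solve $(A_s)$ with $y=0$, and take $h,v,\chi$ as above. Then
\[
\int_X\lambda h=\int_X\lambda\,L_s\big((1-\chi)v\big)+\int_X\lambda\,L_s(\chi v).
\]
The first term is zero because $(1-\chi)v\in C_c^2(X)$. The second is zero by Green's identity, because $\chi v$ vanishes near $\hat x$ and both $\lambda$ and $\chi v$ vanish on $\partial X$. Hence $\lambda=0$.\qed

\subsection{Proof of Theorem \ref{inject} and Corollary \ref{bounds}}
With $a=\sqrt{\gamma_s}\in C^2(\overline X)$, the product rule gives
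\begin{equation}\label{liouville}
L_s(w/a)=a\Delta w-w\Delta a.
\end{equation}

\begin{lemma}\label{half}
Let $Z\subset X$ be finite. Let $\lambda\in C^2(\overline X\setminus Z)$ satisfy $L_s\lambda=0$ in $X\setminus Z$ and $\lambda=\partial_\nu\lambda=0$ on $\partial X$. Then $\lambda=0$ in $X\cap\Pi$ for every open half-space $\Pi$ whose closure does not meet $Z$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\Pi=\{x_1>0\}$. Extend $w=a\lambda$ and $Q=\Delta a/a$ by zero outside $X$. Since $w$ and $\nabla w$ vanish on $\partial X$, the function $w$ has a Lipschitz gradient on $\overline\Pi$. By \eqref{liouville}, $\Delta w=Qw$ almost everywhere in $\Pi$.

For $\tau\ge1$, the function $\phi=e^{\tau x_1}w$ satisfies $2\tau\partial_1\phi=\Delta\phi+\tau^2\phi-Q\phi$. Multiplying by $\partial_1\phi$ gives
\[
2\tau(\partial_1\phi)^2=\nabla\cdot(\partial_1\phi\,\nabla\phi)+\tfrac12\partial_1\big(\tau^2\phi^2-|\nabla\phi|^2\big)-Q\phi\,\partial_1\phi.
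\]
Integrate over $\Pi$. The two derivative terms leave an integral over $\{x_1=0\}$. It is $O(\tau^2)$, since $\phi=w$ and $\nabla\phi=\nabla w+\tau we_1$ there. If $R>0$ is such that $X\subset\{x_1<R\}$, then $\int_\Pi\phi^2\le R^2\int_\Pi(\partial_1\phi)^2$ by Poincar\'e's inequality in $x_1$. Hence
\[
\big(2\tau-R\sup|Q|\big)\int_\Pi(\partial_1\phi)^2\le C\tau^2.
\]
It follows that $\int_\Pi e^{2\tau x_1}w^2=O(\tau)$ as $\tau\to\infty$, which forces $w=0$ in $\Pi$.
\end{proof}

Suppose that $K_sy=0$. The lemma applies with $Z=\{\hat x\}$, and its half-spaces cover $\R^n\setminus\{\hat x\}$, so $\lambda=0$. Then \eqref{green} with $v(x)=y\cdot x$ gives $|y|^2=0$. This proves Theorem \ref{inject}.

Corollary \ref{bounds} follows because $\|K_sy\|$ and $|K_sy|_E$ are continuous and positive on the compact set $[0,1]\times\{|y|=1\}$.\qed

\subsection{Proof of Theorem \ref{monotone}}
There is nothing to prove if $y=G_sf=0$. Otherwise \eqref{formula} and \eqref{rate} give
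\[
\nabla u(\hat x)\cdot\nabla v(\hat x)=y\cdot G_s'f+(y\cdot G_s'f)^-=(y\cdot G_s'f)^+\ge0.\qed
\]

\subsection{Proof of Theorem \ref{main}}\label{sec:ode}
In $E\times[0,1]$, consider the open set $\Omega=\{(f,s):G_sf\ne0\}$ and the closed set $\Sigma=\{(f,s):|G_sf|\ge1\}\subset\Omega$. Three properties hold.
\begin{enumerate}
\item[(i)] \emph{On $\Omega$, $F$ is continuous and locally Lipschitz in $f$.} Indeed, in \eqref{formula} the linear maps $G_s,G_s',K_s$ are continuous in $s$, the map $t\mapsto t^-$ is Lipschitz, and the denominator is at least $c^2|y|^2$.
\item[(ii)] \emph{On $\Omega$, $|F(f,s)|_E\le\kappa|f|_E$.} Indeed, \eqref{formula} and Corollary \ref{bounds} give $|F(f,s)|_E\le Cc^{-2}|G_s'f|$.
\item[(iii)] \emph{Every solution of \eqref{ode} stays in $\Sigma$.} Indeed, $(f_0,0)\in\Sigma$, and $\frac d{ds}|G_sf_s|^2\ge0$ by \eqref{chain} and Theorem \ref{monotone}.
\end{enumerate}

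By (i), (iii) and the Picard--Lindel\"of theorem in Banach spaces, \eqref{ode} has a unique maximal solution. Let $T\in(0,1]$ be the right endpoint of its interval of existence. By (ii) and Gronwall's lemma, $|f_s|_E\le e^{\kappa s}|f_0|_E$. So $f_s'$ is bounded, and $f_s$ has a limit $f_T$ as $s\uparrow T$. Since $\Sigma$ is closed, $(f_T,T)\in\Sigma\subset\Omega$. Hence the solution is $C^1$ on $[0,T]$, and it could be continued if $T<1$. Therefore $T=1$. The monotonicity of $|\nabla u_s(\hat x)|=|G_sf_s|$ was shown in (iii).\qed

\section{Extensions}\label{sec:ext}

In this section $n\ge2$, and $\hat x_1,\dots,\hat x_N$ are distinct points of $X$.

\subsection{Several Points}
Let $K_s^i$ be the flux map associated with the pole $\hat x_i$. The following lemma fails for $n=1$ and $N\ge2$, because $\gamma_su'$ is then constant.

\begin{lemma}\label{indep}
If $y_1,\dots,y_N\in\R^n$ and $\sum_iK_s^iy_i=0$, then every $y_i$ is zero.
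\end{lemma}

\begin{proof}
Discard the points with $y_i=0$, and suppose that some remain. Choose a unit vector $\omega$ such that the numbers $\omega\cdot y_i$ are non-zero and the numbers $\omega\cdot\hat x_i$ are distinct. After relabeling and translating, $\hat x_1=0$ and $\omega\cdot\hat x_i<0$ for $i>1$. By Lemma \ref{half}, the sum $\lambda$ of the corresponding adjoint solutions vanishes where $\omega\cdot x>0$. Summing \eqref{green} over $i$ gives
\[
\sum_iy_i\cdot\nabla v(\hat x_i)=-\int_{X\cap\{\omega\cdot x\le0\}}\lambda\,L_sv.
\]
Take $v=a^{-1}e^{\tau\omega\cdot x}\cos(\tau\omega'\cdot x)$, where $\omega'$ is a unit vector orthogonal to $\omega$. Since $av$ is harmonic, \eqref{liouville} gives $|L_sv|\le|\Delta a|$ where $\omega\cdot x\le0$. So the right side is bounded as $\tau\to\infty$. The left side equals $\tau\,\omega\cdot y_1/a(0)+O(1)$, a contradiction.
\end{proof}

\subsection{Several Equations}
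For $f=(f^1,\dots,f^m)\in E^m$, let $u^j$ solve $(P_s)$ with data $f^j$. With $d=nmN$, redefine
\[
G_sf=\big(\nabla u^j(\hat x_i)\big)_{i,j}\in\R^d,\qquad
K_sz=\Big(\sum_iK_s^iz_{ij}\Big)_j\in E^m .
\]
By \eqref{adjoint}, we still have $z\cdot G_sg=\langle K_sz,g\rangle$. By Lemma \ref{indep} and compactness, the bounds of Corollary \ref{bounds} still hold.

Describe the constraints by a map $H\in C^2(\R^d;\R^r)$. Let $\Omega$ be the open set of $(f,s)$ at which $J=DH(G_sf)$ has rank $r$. On $\Omega$, the matrix $JG_sK_sJ^T$ is positive definite, since its quadratic form is $\beta\mapsto\|K_sJ^T\beta\|^2$. Define
\[
F(f,s)=-K_sJ^T\big(JG_sK_sJ^T\big)^{-1}JG_s'f.
\]
This is the unique $g$ in the range of $K_sJ^T$ such that
\begin{equation}\label{level}
J(G_s'f+G_sg)=0.
\end{equation}

\begin{theorem}\label{general}
Let $f_0\in E^m$, and assume that $DH$ has rank $r$ on the level set $\{H=H(G_0f_0)\}$. Then \eqref{ode} has a unique solution in $C^1([0,1];E^m)$, and $H(G_sf_s)$ is constant in $s$.
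\end{theorem}

\begin{proof}
Let $\Sigma=\{(f,s):H(G_sf)=H(G_0f_0)\}$, a closed set contained in $\Omega$. It suffices to check properties (i)--(iii) of Section \ref{sec:ode}. Property (i) follows from the formula for $F$, and (iii) follows from \eqref{level}. For (ii), write $F(f,s)=K_sz$ with $z$ in the range of $J^T$. By \eqref{level},
\[
c^2|z|^2\le\|K_sz\|^2=z\cdot G_sK_sz=-z\cdot G_s'f.
\]
Hence $|z|\le c^{-2}|G_s'f|$ and $|F(f,s)|_{E^m}\le\kappa|f|_{E^m}$.
\end{proof}

Both extensions in \cite{BC} are special cases. For $m=1$ and $H(y)=(\frac12|y_i|^2)_i$, the differential has full rank wherever every $y_i$ is non-zero. The field $F$ is then the combination of the $N$ adjoint fluxes used in \cite[Thm.~6.1]{BC}, and every $|\nabla u_s(\hat x_i)|$ is preserved.

For $m=n$ and $H(y)=(\det(y_{i1},\dots,y_{in}))_i$, the differential has full rank wherever all the determinants are non-zero. Starting from $\gamma_0\equiv1$ and $f_0^j=x_j$, we obtain $\det(\nabla u_s^1,\dots,\nabla u_s^n)(\hat x_i)=1$ for all $i$ and $s$. When $n=3$ and $N=1$, this is the system of \cite[Thm.~6.2]{BC}.

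\end{document}
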